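# Deconvolution with an unknown error law whose characteristic function has zeros: sharp identification, well-posedness and minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinde-Walsh proved identification, well-posedness and consistency for the system $g*f=w_1$, $(x_kg)*f=w_{2k}$, with $g$ and $f$ unknown. She assumed that $\hat f$ has no zeros on the spectrum of $g$, and that this spectrum is connected with the origin as an interior point. We give a necessary and sufficient condition for uniqueness. We find the exact tail condition on $f$ under which her spectral assumptions can be dropped, and we characterize well-posedness. In dimension one we determine the minimax rate for estimating $g$ over classes in which both Fourier transforms may have infinitely many zeros. The rate is polynomial.

## 1. The problem and previous results

Consider the system on $\mathbb R^d$
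$$g*f=w_1,\qquad (x_kg)*f=w_{2k}\quad(k=1,\dots,d).\tag{1}$$
It arises in two models. In both, $X^*$ is latent and $f$ is the unknown law of an error $U$.

* **Measurement model.** We observe $(Z,X)$, where $Z=X^*+U$, $U$ is independent of $X^*$, and $E[X\mid X^*,U]=X^*$. Here $g$ is the law of $X^*$, $w_1$ is the law of $Z$, and $w_2(dz)=E[X;Z\in dz]$.
* **Regression model.** We observe $(Z,X,Y)$, where $X^*=Z-U$, $U$ is independent of $Z$, $E[X\mid Z,U]=X^*$, and $E[Y\mid Z,U,X]=g(X^*)$. Here $w_1(z)=E[Y\mid Z=z]$ and $w_2(z)=E[XY\mid Z=z]$.

Write $\hat\mu(t)=\int e^{it\cdot x}\mu(dx)$, $\langle t\rangle=(1+|t|^2)^{1/2}$, and
$$\gamma=\hat g,\qquad \phi=\hat f,\qquad \Sigma=\operatorname{supp}\gamma,\qquad J\phi=(\phi,\nabla\phi),\qquad N=\{J\phi=0\}.$$
System (1) says that $\phi\gamma=\hat w_1$ and $\phi\,\partial_k\gamma=i\hat w_{2k}$. By the product rule, knowing $(w_1,w_2)$ is the same as knowing $(J\phi)\gamma$. We call $(J\phi)\gamma$ the *data* of the pair.

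**Known identification results.** Extending Schennach [S], Zinde-Walsh [Z, Theorem 3] proves uniqueness when one transform is $C^1$, $\phi$ does not vanish on the support of $\gamma$, and that support is connected with $0$ as an interior point. Her Theorems 5 and 6 give well-posedness and consistency in $\mathcal S'$ when $1/\phi$ is also polynomially bounded. That condition excludes uniform and Gaussian errors. She gives no rate.

Evdokimov and White [EW] treat scalar probability laws in Kotlarski's model with independent errors. They allow simple zeros of one error characteristic function when the other has isolated zeros. They allow arbitrary zeros when one error has exponential tails.

**Known rates.** These concern two measurements with independent errors. Suppose $|\gamma|$ and $|\phi|$ decay like $|t|^{-\alpha}$ and $|t|^{-\beta}$ and vanish nowhere. Improving on Li and Vuong [LV], Comte and Kappus [CK] obtain the squared $L^2$ risk
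$$O\big(n^{-(2\alpha-1)/(2(1+1/p)\alpha+2\beta+1)}\big)$$
under $2p$ moments. They give no matching lower bound. Kurisu and Otsu [KO] and Chen and Zhang [CZ] study sup-norm rates for estimators of the same type. When zeros are allowed, Capitao-Miniconi, Gassiat and Lehéricy [CGL] obtain powers of $\log\log n/\log n$, over classes with essentially unrestricted noise.

**What is new.**

1. Theorem 1 gives a necessary and sufficient condition for uniqueness in (1), for distributions in any dimension.
2. Theorem 2 finds the exact tail threshold beyond which no condition on zeros, connectedness or the origin is needed.
3. Theorem 3 characterizes well-posedness and yields consistency for Gaussian and uniform errors.
4. Theorem 4 gives the minimax rate $n^{-(2\alpha-1)/(2\alpha+2\beta+1)}$ in both models, with zeros allowed. It removes the $1/p$ loss of [CK] and the independence of the second error. To my knowledge it gives the first polynomial rate for (1) in the presence of zeros, and the first matching lower bound.

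## 2. Results

### Identification

Fix $r\in\{0,1,\dots,\infty\}$. Call $(\gamma,\phi)$ *admissible* if $\gamma\in\mathcal S'$ has local order at most $r$, $\phi\in C^{r+1}$, and $\phi(0)=1$. For $r=\infty$ we take the classical pair $\mathcal S'\times\mathcal O_M$, where $\mathcal O_M$ is the space of smooth functions with all derivatives of polynomial growth. As in [Z], positivity is not imposed. Let $N_m$ be the set where all derivatives of $\phi$ of order at most $m$ vanish, so $N_1=N$.

**Theorem 1.** Let $(\gamma,\phi)$ be admissible.

(a) It is the only admissible pair with its data if and only if $\Sigma=\mathbb R^d$ and $N=\emptyset$. Otherwise $\gamma$ itself is not unique.

Now let $(\tilde\gamma,\tilde\phi)$ be admissible with the same data.

(b) Let $\phi,\tilde\phi\in C^m$ with $m\ge1$. Let $W\subset\Sigma\setminus N_m$ be open and connected, with $0\in W$. Then $\tilde\phi=\phi$ on $W$ and $\tilde\gamma=\gamma$ on $W\setminus N$. If also $\operatorname{supp}\tilde\gamma\subset\Sigma=\overline W$ and $\Sigma\cap N=\emptyset$, then $\tilde\gamma=\gamma$.

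(c) Let $\phi,\tilde\phi\in C^d$. Then $\tilde\phi=\phi$ on every connected set $W\subset\Sigma\cap\{\phi\ne0\}$ containing $0$, even if $W$ has no interior. For $d\ge2$ and $r=0$ this fails with $C^{d-1}$ in place of $C^d$, even when $0$ is interior to $W$.

Part (b) with $m=1$ contains [Z, Theorem 3(b)] when her set $W$ is a connected open set or its closure. Exchanging the two factors covers her Theorem 3(a) in the same way. Part (c) shows that $C^1$ smoothness does not suffice for arbitrary closed connected sets, and gives the smoothness that does.

Next, let $\omega$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega(s)/\log s\to\infty$. Let $\mathcal P_\omega$ be the set of probability measures with $\int e^{\omega(|u|)}df<\infty$. Consider the condition
$$\int_1^\infty\omega(s)s^{-2}\,ds=\infty.\tag{2}$$
It holds if $\omega$ grows like $s/\log s$, and fails if $\omega$ grows like $s/\log^2s$.

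Let $\mathcal G$ be the set of $g\in\mathcal S'$ whose transform is a locally integrable function on $\mathbb R^d\setminus\{0\}$. It contains finite measures, $L^2$ functions, polynomials and their sums. For $d=1$ it contains all bounded monotone functions.

**Theorem 2.** (a) Assume (2). Let $f\in\mathcal P_\omega$ and $g\in\mathcal S'$, with $\Sigma$ of positive Lebesgue measure. The pairs in $\mathcal S'\times\mathcal P_\omega$ with the same data are exactly the pairs $(g+h,f)$ with $(J\phi)\hat h=0$. Thus $f$ is always identified, and $g$ is identified in $\mathcal S'$ if and only if $N=\emptyset$.

(b) The following are equivalent:

1. Condition (2) holds.
2. Every pair in $\mathcal G\times\mathcal P_\omega$ with $g$ not a polynomial is determined within that class by its data.
3. Every pair in $\mathcal P_\omega\times\mathcal P_\omega$ is determined within that class by its data.

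The tail condition can be deduced from observables. In both models $E[Z-X\mid Z,U]=U$. By Jensen's inequality, $Ee^{\sigma|Z-X|}<\infty$ puts every compatible error law in $\mathcal P_\omega$ with $\omega(s)=\sigma s$.

### Well-posedness

A family is *bounded in* $\mathcal O_M$ if each derivative has a polynomial bound that is uniform over the family.

**Theorem 3.** Let $r=\infty$. Let $(\gamma_n,\phi_n)$ and $(\gamma,\phi)$ be admissible, with $(\phi_n)$ bounded in $\mathcal O_M$ and $(J\phi_n)\gamma_n\to(J\phi)\gamma$ in $\mathcal S'$. Assume one of the following.

* **(I)** $\Sigma=\overline W$ for a connected open set $W\ni0$, $\Sigma\cap N=\emptyset$, and $\operatorname{supp}\gamma_n\subset\Sigma$.
* **(II)** Condition (2) holds, $f,f_n\in\mathcal P_\omega$, $\sup_n\int e^{\omega(|u|)}df_n<\infty$, $\Sigma$ has positive measure, and $N=\emptyset$.

Then:

(a) $g_n\to g$ in $\mathcal S'$ if and only if $(g_n)$ is bounded in $\mathcal S'$.

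(b) Boundedness is automatic if $|J\phi_n|\ge c\langle t\rangle^{-m}$ on $\operatorname{supp}\gamma_n$, for some $c,m>0$ independent of $n$.

(c) If $|J\phi|$ has no such lower bound on $\Sigma$, there is an unbounded sequence $\gamma_n$ supported in $\Sigma$ with $(J\phi)\gamma_n\to(J\phi)\gamma$.

Stability is therefore governed by $|\phi|+|\nabla\phi|$. For the uniform law on $[-1,1]$ this quantity is of order $\langle t\rangle^{-1}$, although $\phi$ has infinitely many zeros. By (a), instability under Gaussian errors requires unbounded sequences.

**Corollary.** Let $\Theta$ be a known set of pairs containing the true one, bounded in $\mathcal S'\times\mathcal O_M$. Suppose that every sequence in $\Theta$ satisfies (I) or (II) relative to the true pair. If $w=(w_1,w_2)$ can be estimated consistently against each test function in $C_c^\infty$, then $g$ can be estimated consistently in $\mathcal S'$.

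For example, take $\Theta=\{|g(x)|\le V\langle x\rangle^m,\ \int e^{\sigma|u|}df\le V\}$. The true pair then only needs $\Sigma$ of positive measure and $N=\emptyset$.

### The minimax rate

Let $d=1$. Fix $\alpha\ge1$ and $\beta,\sigma,M>0$, and put $\kappa=\alpha+\beta$. Consider real functions $g$ and probability measures $f$ with $\int e^{\sigma|x|}(|g|\,dx+df)<\infty$ that satisfy
$$|\gamma(\zeta)|\le M\langle\zeta\rangle^{-\alpha},\qquad|\phi(\zeta)|\le M\langle\zeta\rangle^{-\beta}\qquad(|\operatorname{Im}\zeta|\le\sigma),\tag{3}$$
$$|\gamma(0)|\ge M^{-1},\qquad\max_{s\in[t-1,t+1]}|\gamma(s)\phi(s)|\ge M^{-1}\langle t\rangle^{-\kappa}\qquad(t\in\mathbb R).\tag{4}$$
The last bound concerns only a local maximum of the observable function $\hat w_1$, so it permits zeros.

In the measurement model put $(a,b)=(1,X)$. In the regression model assume that $Z$ has a known density $p$, positive on a known interval $I\supset\operatorname{supp}g+\operatorname{supp}f$, and put $(a,b)=(Y,XY)\mathbf 1_I(Z)/p(Z)$. In both models assume
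$$E[(a^2+b^2)H(Z)]\le M\int H(z)e^{-\sigma|z|}dz\qquad\text{for all measurable }H\ge0.\tag{5}$$
Let $\mathcal R_n$ be the minimax risk for the loss $\|\bar g-g\|_2^2$, from $n$ independent observations, over all data-generating processes in the given model that satisfy (3)–(5).

**Theorem 4.** In both models,
$$\mathcal R_n\le C\,n^{-(2\alpha-1)/(2\alpha+2\beta+1)}.$$
If $M\ge M_0(\alpha,\beta,\sigma)$, the reverse inequality holds for large $n$ with a constant $c>0$. For the lower bound in the regression model, $p$ is uniform on $I=[-2,2]$.

If $f$ is known and $|\phi|\ge c\langle t\rangle^{-\beta}$, spectral cut-off achieves $n^{-(2\alpha-1)/(2\alpha+2\beta)}$. Relative to that rate, an unknown error law replaces $\beta$ by $\beta+\frac12$.

**Examples.** Gamma and Laplace laws satisfy (3)–(4) for suitable constants. So does every pair of compactly supported piecewise polynomial densities, as follows.

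For compactly supported $g$, the bound (3) on the real line implies it on the strip, with a larger constant. Indeed, $\gamma(\cdot+iy)$ is the convolution of $\gamma/2\pi$ with the transform of $\chi(x)e^{-yx}$, where $\chi\in C_c^\infty$ equals one on $\operatorname{supp}g$. The same applies to $f$.

Integration by parts gives (3) on the real line, and gives $\gamma\phi=t^{-\kappa}Q(t)+O(|t|^{-\kappa-1})$ for a nonzero finite sum $Q(t)=\sum c_je^{itx_j}$ with distinct $x_j$. Translation preserves the $|c_j|$. Equivalence of norms in finite dimension then gives $\inf_t\max_{[t-1,t+1]}|Q|>0$. This proves (4) for large $|t|$, and analyticity gives it for bounded $t$.

A uniform signal with a uniform error thus falls in a class with rate $n^{-1/5}$. Two triangular laws fall in a class with rate $n^{-1/3}$.

**Scope.** Theorem 4 requires exponential tails, which [CK] does not. The estimator uses the class constants. The lower bound is for the models of Section 1 and is not claimed for the submodel with fully independent errors.

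## 3. Proof of Theorem 1

Distributions of order at most $r$ form a module over $C^r$. If $a\in C^r$ and $a\gamma=0$, then $a=0$ on $\operatorname{supp}\gamma$, because $a$ is locally invertible wherever it is nonzero.

Equality of data means $\phi\gamma=\tilde\phi\tilde\gamma$ and $(\partial_k\phi)\gamma=(\partial_k\tilde\phi)\tilde\gamma$. Multiply the first equation by $\partial_k\tilde\phi$ and the second by $\tilde\phi$, and subtract. This gives $(\phi\,\partial_k\tilde\phi-\tilde\phi\,\partial_k\phi)\gamma=0$, and hence
$$\phi\nabla\tilde\phi=\tilde\phi\nabla\phi\quad\text{on }\Sigma.\tag{6}$$
This elimination is the "cross-relation" of blind channel identification. The idea of continuing through simple zeros, in dimension one, is from [EW].

**(b)** By (6), $\tilde\phi/\phi$ is locally constant on $W_0=W\cap\{\phi\ne0\}$.

Let $t_0\in W$ be a zero of $\phi$. Then $\partial_e^j\phi(t_0)\ne0$ for some direction $e$ and some $1\le j\le m$. Choose a basis $e_1,\dots,e_d$ close to $e$, a complex number $c$, and a small open parallelepiped $P\subset W$ around $t_0$ with edges along the $e_i$, such that
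$$\operatorname{Re}(c\,\partial_{e_i}^j\phi)>0\quad\text{on }P,\qquad i=1,\dots,d.$$
By Rolle's theorem, $\phi$ has at most $j$ zeros on each segment in $P$ parallel to an $e_i$.

The function $\lambda=\partial_{e_1}^j\tilde\phi/\partial_{e_1}^j\phi$ is continuous on $P$. On $P\cap W_0$ it equals the locally constant function $\tilde\phi/\phi$. So it is constant on each of these segments, and therefore on $P$. Since $P\cap W_0$ is dense in $P$, we get $\tilde\phi=\lambda\phi$ on $P$.

Thus, near every point of $W$, $\tilde\phi$ is a uniquely determined constant multiple of $\phi$. By connectedness and the normalization at $0$, the constant is $1$. Then $(J\phi)(\tilde\gamma-\gamma)=0$ on $W$, so $\tilde\gamma=\gamma$ on $W\setminus N$.

For the last assertion, $J\tilde\phi-J\phi$ and its derivatives of order at most $r$ vanish on $\overline W$. Such a function annihilates every distribution of order at most $r$ supported in $\overline W$ [H, Theorem 2.3.3]. So $(J\phi)(\tilde\gamma-\gamma)=0$ on $\mathbb R^d$. Hence $\tilde\gamma-\gamma$ is supported in $\Sigma\cap N=\emptyset$.

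**(a)** Sufficiency is (b) with $W=\mathbb R^d$ and $m=1$.

If $t_0\in N$, then $(\gamma+\delta_{t_0},\phi)$ has the same data. If $\Sigma\ne\mathbb R^d$, choose $\chi\in C_c^\infty$ supported outside $\Sigma\cup\{0\}$ and equal to one near some $t_0$. Then $(\gamma+\delta_{t_0},(1-\chi)\phi)$ has the same data. If $g$ and $f$ are real, symmetrizing in $\pm t_0$ keeps them real.

**(c)** Morse's theorem [Mo] says that the critical values of a real $C^d$ function on an open subset of $\mathbb R^d$ form a null set. By (6), every point of $W$ is critical for the real and imaginary parts of $\tilde\phi/\phi$. Their images of $W$ are connected null sets, hence single points. So $\tilde\phi=\phi$ on $W$.

For $d\ge2$, Whitney [W] constructed a real $h\in C^{d-1}(\mathbb R^d)$ and an arc $\Gamma$ on which $\nabla h=0$ but $h$ is not constant. Translate so that $0\in\Gamma$. After composing $h$ with a smooth function and multiplying by a cutoff, we may also assume that $h$ has compact support and vanishes near $0$.

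Let $W$ be the union of $\Gamma$ and a small closed ball around $0$. Let $\gamma$ be a finite positive measure with support $W$. The pairs $(\gamma,1)$ and $(e^{-h}\gamma,e^h)$ both have data $(\gamma,0)$, and both of their components differ on $W$. ∎

## 4. Proof of Theorem 2

We use two classical results.

* **Beurling** [K, Chapter VII.B]. Let $\mu$ be a finite complex measure on $\mathbb R$ with $\int_0^\infty(1+s^2)^{-1}\log|\mu|([s,\infty))\,ds=-\infty$. If $\hat\mu$ vanishes on a set of positive measure, then $\mu=0$.
* **Ingham** [I]. Let $\theta$ decrease to zero with $\int_1^\infty\theta(s)s^{-1}ds<\infty$. For each $\ell>0$ there is a nonzero continuous function supported in $[-\ell,\ell]$ whose transform is $O(e^{-|x|\theta(|x|)})$.

**Lemma.** Assume (2). Let $\mu$ be a complex measure on $\mathbb R^d$ with $\int e^{\omega(|x|)/2}d|\mu|<\infty$. If $\hat\mu$ vanishes on a set of positive measure, then $\mu=0$.

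*Proof.* For $d=1$, use Markov's inequality and Beurling's theorem. In general, fixing some coordinates of $t$ gives the transform of a lower-dimensional measure with the same integrability. By Fubini's theorem and the case $d=1$, we have $\hat\mu(\cdot,t')\equiv0$ for all $t'$ in a set of positive measure in $\mathbb R^{d-1}$. Now fix $t_1$ and use induction. ∎

**(a)** Let $(\tilde g,\tilde f)$ have the same data, and put
$$\mu_k=f*(iu_k\tilde f)-\tilde f*(iu_kf).$$
The function $\omega$ is subadditive, and $s\le Ce^{\omega(s)/2}$. So $\mu_k$ has the integrability required by the lemma. By (6), $\hat\mu_k$ vanishes on $\Sigma$, and hence everywhere.

It follows that $\tilde\phi/\phi=1$ near $0$. The lemma applied to $\tilde f-f$ gives $\tilde f=f$. Equality of data now reads $(J\phi)(\tilde\gamma-\gamma)=0$. Every solution $\tilde\gamma-\gamma$ of this equation is supported in $N$, and every Dirac mass on $N$ is a solution.

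**(b)** Assume (2). If $g\in\mathcal G$ is not a polynomial, then $\Sigma$ has positive measure, so (a) applies. The closed set $N$ omits $0$, and it is null by the lemma applied to $f$. The difference $\tilde\gamma-\gamma$ is then a locally integrable function supported in a null set, so it is zero. Thus 1 implies 2. Statement 2 contains statement 3.

Suppose (2) fails. Apply Ingham's theorem with $\theta(s)=\omega(s)/s$ and $\ell=1/5$, obtaining a function $\psi$. Let $f_0$ be the probability density proportional to $\prod_i|\hat\psi(x_i)|^2$. Then $f_0\le Ce^{-2\omega(|x|)}$, so $f_0\in\mathcal P_\omega$. Also $\hat f_0$ is supported in $[-2/5,2/5]^d$.

Following a classical construction, put $f_\pm=(1\pm\cos x_1)f_0$. These are distinct probability densities in $\mathcal P_\omega$, with transforms
$$\phi_\pm=\hat f_0\pm\tfrac12\big(\hat f_0(\cdot+e_1)+\hat f_0(\cdot-e_1)\big),\qquad e_1=(1,0,\dots,0).$$
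The three terms have disjoint supports, so $\phi_+^2=\phi_-^2$. The pairs $(f_+,f_+)$ and $(f_-,f_-)$ therefore have the same data $(\phi_\pm^2,\frac12\nabla(\phi_\pm^2))$. So statement 3 fails. ∎

## 5. Proof of Theorem 3 and the corollary

**(a)** Convergent sequences are bounded. Conversely, suppose $(\gamma_n)$ is bounded. By the Banach–Alaoglu and Arzelà–Ascoli theorems, every subsequence has a further subsequence along which $\gamma_n\to\tilde\gamma$ in $\mathcal S'$, and $\phi_n\to\tilde\phi\in\mathcal O_M$ locally uniformly with all derivatives.

By the Banach–Steinhaus theorem, $(J\phi_n)\gamma_n\to(J\tilde\phi)\tilde\gamma$ as distributions. So $(\tilde\gamma,\tilde\phi)$ has the same data as $(\gamma,\phi)$.

Under (I), $\tilde\gamma$ is supported in $\Sigma$, and Theorem 1(b) gives $\tilde\gamma=\gamma$. Under (II), Lévy's continuity theorem and Fatou's lemma show that $\tilde\phi$ is the transform of a law in $\mathcal P_\omega$, and Theorem 2(a) gives $\tilde\gamma=\gamma$. Hence the whole sequence converges.

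**(b)** Take $\theta\in C^\infty[0,\infty)$ with $\theta(s)=1/s$ for $s\ge c^2/2$. The vector functions
$$Q_n=\langle t\rangle^{2m}\,\theta\big(\langle t\rangle^{2m}|J\phi_n|^2\big)\,\overline{J\phi_n}$$
are bounded in $\mathcal O_M$, and $Q_n\cdot J\phi_n=1$ near $\operatorname{supp}\gamma_n$. So $\gamma_n=Q_n\cdot((J\phi_n)\gamma_n)$ is bounded in $\mathcal S'$.

**(c)** Choose $t_n\in\Sigma$ with $|J\phi(t_n)|<n^{-2}\langle t_n\rangle^{-n}$. Put $\gamma_n=\gamma+n\langle t_n\rangle^n\delta_{t_n}$. The data change by a measure of total variation less than $1/n$. If $(\gamma_n)$ were bounded, testing against translates of one bump function would give $n\langle t_n\rangle^n\le C\langle t_n\rangle^m$ for fixed $C,m$. This is impossible. ∎

**Proof of the corollary.** We use the standard minimum-distance argument. Choose $\psi_j\in C_c^\infty$ dense in $\mathcal S$, and put
$$\operatorname{dist}(w,w')=\sum_j2^{-j}\min(1,|\langle w-w',\psi_j\rangle|).$$
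This metrizes weak convergence on the set $w(\Theta)$, which is bounded in $\mathcal S'$.

Given the estimate $\bar w_n$, choose $\theta_n\in\Theta$ minimizing $\operatorname{dist}(\bar w_n,w(\theta))$ to within $1/n$. For measurability, choose it from a countable set whose image is dense in $w(\Theta)$. Then
$$\operatorname{dist}(w(\theta_n),w)\le2\operatorname{dist}(\bar w_n,w)+1/n\to0$$
in probability. Apply Theorem 3(a) along almost surely convergent subsequences. ∎

## 6. Theorem 4: the upper bound

Put $A=\gamma\phi$ and $B=\gamma'\phi$. The usual formula $\gamma=A(0)\exp\int B/A$ [LV, S] breaks down at zeros of $A$. We integrate instead along a chain of circles in the complex plane, chosen from the data to avoid the zeros. Cauchy's formula then recovers $\gamma$ on the real line.

Belomestny and Goldenshluger [BG] leave the real axis to handle zeros when $f$ is *known*. Linearizing and clipping the exponential follows [CK].

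Constants in this section depend only on $\alpha,\beta,\sigma,M$. By (3) and Cauchy's estimates,
$$|A|+|A'|+|B|\le C\langle\zeta\rangle^{-\kappa}\qquad(|\operatorname{Im}\zeta|\le\sigma/2).\tag{7}$$
We can therefore fix $\rho\in(0,\sigma/8]$ such that $|A|\ge1/(2M)$ on $|\zeta|\le2\rho$, throughout the class. For $k\in\mathbb Z$, let $D_k$ be the closed disc with centre $k\rho$ and radius $3\rho/2$.

### Step 1. Good circles exist

*There is $c_0\in(0,1/(8M)]$ such that, for every pair in the class and every $k$, some $r\in[\rho,3\rho/2]$ satisfies*
$$\min_{|\zeta-k\rho|=r}|A(\zeta)|\ge4c_0\langle k\rangle^{-\kappa}.\tag{8}$$

Consider the functions $F(\zeta)=\langle k\rangle^\kappa A(k\rho+\zeta)$, over all $k$ and all pairs. By (3) they are locally uniformly bounded on $|\operatorname{Im}\zeta|<\sigma$. By (4) they satisfy $\max_{[-1,1]}|F|\ge c$.

If the claim failed, a sequence of them would have $\max_r\min_{|\zeta|=r}|F|\to0$. By Montel's theorem a subsequence would converge locally uniformly to a holomorphic function that is not identically zero. This limit would have a zero on every circle of radius $r\in[\rho,3\rho/2]$, which is impossible.

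### Step 2. The estimator

We may suppose there are $2n$ observations. From the first half form
$$A_n(\zeta)=\frac1n\sum_{j=1}^na_je^{i\zeta Z_j},\qquad B_n(\zeta)=\frac in\sum_{j=1}^nb_je^{i\zeta Z_j}.$$
For $|\operatorname{Im}\zeta|\le2\rho$ these are unbiased for $A$ and $B$. Let $A_n^\circ$ be the independent copy of $A_n$ formed from the second half.

Let $r_k$ be the smallest maximizer of $\min_{|\zeta-k\rho|=r}|A_n^\circ(\zeta)|$ over $r\in[\rho,3\rho/2]$. Let $S_k$ be the corresponding circle. Consecutive circles intersect, because $|r_k-r_{k+1}|<\rho<r_k+r_{k+1}$.

For $\zeta\in S_k$ define a path $\Gamma=\Gamma_{k,\zeta}$ from $0$ to $\zeta$. It first follows the segment $[0,r_0]$. It then runs counterclockwise along $S_0,S_{\pm1},\dots,S_k$, changing circles at their upper intersection points and making at most one turn on each.

Let $G_k(\zeta)$ be the projection of
$$A_n(0)\exp\int_\Gamma\frac{B_n}{A_n}\,d\xi\tag{9}$$
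onto the closed disc of radius $M\langle\zeta\rangle^{-\alpha}$ around $0$. Set $G_k(\zeta)=0$ if $A_n$ has a zero on $\Gamma$.

Let $k_n=\lceil n^{1/(2\kappa+1)}\rceil$. For $|k|\le k_n$ and $t\in I_k=[k\rho-\rho/2,k\rho+\rho/2)$, define
$$\bar\gamma(t)=\frac1{2\pi i}\oint_{S_k}\frac{G_k(\zeta)}{\zeta-t}\,d\zeta.$$
Put $\bar\gamma=0$ elsewhere. The estimator $\bar g$ is the real part of the inverse transform of $\bar\gamma$.

### Step 3. The chosen circles are good

Since $4\rho\le\sigma/2$, condition (5) gives
$$E|A_n-A|^2+E|B_n-B|^2\le C/n\qquad(|\operatorname{Im}\zeta|\le2\rho).\tag{10}$$
Cauchy's formula on the circle of radius $2\rho$ around $j\rho$ then gives $E\sup_{D_j}|A_n-A|^2\le C/n$.

Let $\mathcal E_k$ be the event that $\sup_{D_j}|A_n-A|\le c_0\langle j\rangle^{-\kappa}$ for all $|j|\le|k|$. Define $\mathcal E_k^\circ$ in the same way from $A_n^\circ$. Put
$$\eta_k=\langle k\rangle^{2\kappa+1}/n.$$
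By Chebyshev's inequality and a union bound, $\mathcal E_k\cap\mathcal E_k^\circ$ fails with probability at most $C\eta_k$.

On $\mathcal E_k^\circ$, (8) and the choice of $r_j$ give $|A_n^\circ|\ge3c_0\langle j\rangle^{-\kappa}$ on $S_j$. Hence
$$|A|\ge2c_0\langle j\rangle^{-\kappa}\quad\text{on }S_j,\qquad|j|\le|k|.\tag{11}$$
On the initial segment, $|A|\ge4c_0$. By (7), the function $q=B/A=\gamma'/\gamma$ satisfies $|q|\le C$ on $\Gamma$. Moreover $\gamma(\zeta)=A(0)\exp\int_\Gamma q\,d\xi$.

### Step 4. The error along a path

Condition on the second half of the sample and assume $\mathcal E_k^\circ$. Fix $\zeta\in S_k$. The path $\Gamma$ is now deterministic and has length at most $C\langle k\rangle$. On $\Gamma$ put
$$u=\frac{A_n-A}{A},\qquad v=\frac{B_n-qA_n}{A}.$$
Both have mean zero. By (10) and (11), $E|u|^2+E|v|^2\le C\langle k\rangle^{2\kappa}/n$.

On $\mathcal E_k$ we have $|u|\le1/2$ along $\Gamma$, and
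$$\frac{B_n}{A_n}-q=v-\frac{uv}{1+u}.$$
On that event, (9) therefore equals $\gamma(\zeta)(1+u(0))e^\Delta$, where
$$|\Delta|\le|\Lambda|+R,\qquad\Lambda=\int_\Gamma v\,d\xi,\qquad R=2\int_\Gamma|uv|\,|d\xi|.$$
The Cauchy–Schwarz inequality gives $ER\le C\eta_k$.

To bound $\Lambda$ we need cancellation along the path. We claim that, for bounded measurable $h$ on $\Gamma$,
$$\int_{\mathbb R}\Big|\int_\Gamma h(\xi)e^{i\xi z}d\xi\Big|^2e^{-\sigma|z|}dz\le C\int_\Gamma|h|^2|d\xi|.\tag{12}$$
Expanding the square and integrating in $z$ produces the kernel
$$\frac{2\sigma}{\sigma^2+(\xi-\overline{\xi'})^2}.$$
Since $|\operatorname{Im}(\xi-\overline{\xi'})|\le3\sigma/8$, its modulus is at most $C\langle\operatorname{Re}\xi-\operatorname{Re}\xi'\rangle^{-2}$. The part of $\Gamma$ with real part in any unit interval has length at most $C$. Schur's test now proves (12).

The variable $\Lambda$ is the average of $n$ independent centred copies of $ibH_1(Z)-aH_2(Z)$, where
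$$H_1(z)=\int_\Gamma\frac{e^{i\xi z}}{A(\xi)}d\xi,\qquad H_2(z)=\int_\Gamma\frac{q(\xi)e^{i\xi z}}{A(\xi)}d\xi.$$
By (5), (12) and (11),
$$E|\Lambda|^2\le\frac Cn\int_\Gamma|A|^{-2}|d\xi|\le C\eta_k.$$

The projection defining $G_k$ is 1-Lipschitz and fixes $\gamma(\zeta)$. So $|G_k-\gamma|\le C\langle k\rangle^{-\alpha}$ always, and on $\mathcal E_k$,
$$|G_k(\zeta)-\gamma(\zeta)|\le C\langle k\rangle^{-\alpha}\min(1,|u(0)|+|\Lambda|+R).$$
The square of this minimum is at most $3(|u(0)|^2+|\Lambda|^2+R)$. Adding the contribution of the complement of $\mathcal E_k$, we obtain the conditional bound
$$E|G_k(\zeta)-\gamma(\zeta)|^2\le C\langle k\rangle^{-2\alpha}\eta_k.$$

### Step 5. Summation

For $t\in I_k$ and $\zeta\in S_k$ we have $|\zeta-t|\ge\rho/2$. Apply Cauchy's formula to $\gamma$ and use Step 4. On the complement of $\mathcal E_k^\circ$, use the deterministic bound on $|G_k-\gamma|$. This gives, unconditionally,
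$$E|\bar\gamma(t)-\gamma(t)|^2\le C\langle k\rangle^{-2\alpha}\eta_k=C\langle k\rangle^{2\beta+1}/n.$$
By Plancherel's theorem and (3),
$$E\|\bar g-g\|_2^2\le C\big(k_n^{2\beta+2}/n+k_n^{1-2\alpha}\big)\le Cn^{-(2\alpha-1)/(2\kappa+1)}.\qquad∎$$

## 7. Theorem 4: the lower bound

We apply one high-frequency perturbation either to $g$ or to $f$, and show that the observations cannot reliably tell which.

### Construction

Let $h\in C^\infty(\mathbb R)$ be a probability density that is positive on $(-1,1)$ and zero elsewhere. Take $\chi\in C_c^\infty(-\frac18,\frac18)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $\nu\in\{\alpha,\beta\}$, let $s_\nu$ be the probability density proportional to $x^{\nu-1}\chi(x)\mathbf 1_{x>0}$. The standard endpoint asymptotics for Fourier integrals (Erdélyi's lemma) give $|\hat s_\nu(t)|\sim c_\nu|t|^{-\nu}$ as $|t|\to\infty$, with $c_\nu>0$.

Fix an integer $m\ge\kappa$ and a nonzero real $K\in C_c^\infty(0,1)$ whose moments of orders $0,\dots,m$ vanish. Put $T=n^{1/(2\kappa+1)}$ and $K_T(x)=TK(Tx)$, with $n$ large enough that $T\ge8$. For a small fixed $\delta>0$, define
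$$g_0=\tfrac12(h+s_\alpha),\qquad g_1=g_0+\tfrac\delta2\,s_\alpha*K_T,$$
$$f_0=\tfrac12(h+s_\beta),\qquad f_1=f_0+\tfrac\delta2\,s_\beta*K_T.$$
We compare $(g_1,f_0)$ with $(g_0,f_1)$. All constants below are independent of $T$.

### Both pairs belong to the class

The function $s_\nu*K_T$ has integral zero and is supported in $[0,\frac14]$. For $0<x\le\frac14$,
$$|s_\nu*K_T(x)|\le CT\int_{(x-1/T)_+}^xy^{\nu-1}dy\le Cx^{\nu-1}\le C(h+s_\nu)(x).$$
When $\nu<1$, the middle inequality follows by treating $x\le2/T$ and $x>2/T$ separately.

For small $\delta$, therefore, $g_1$ and $f_1$ are probability densities with $|g_1-g_0|\le g_0/2$ and $|f_1-f_0|\le f_0/2$. Since $\alpha\ge1$, $g_0$ and $g_1$ are uniformly bounded. The vanishing moments of $K$ show that $f_0$ and $f_1$ have the same mean.

Put $\lambda(t)=\hat K(t/T)$. Then $\gamma_1=\frac12\hat h+\frac12(1+\delta\lambda)\hat s_\alpha$, and similarly for $\phi_1$. Require $\delta\|K\|_1\le\frac12$.

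Condition (3) holds on the real line, and hence on the strip by compact support, as in Section 2. Condition (4) holds for $|t|\ge t_0$ by the asymptotics of $\hat s_\nu$, with $t_0$ independent of $T$ and $\delta$. For $|t|\le t_0$, the local maxima in (4) of the nonzero entire function $\gamma_0\phi_0$ are bounded below. The perturbation is uniformly $O(\delta)$, so (4) holds there too for small $\delta$.

### Their data are close

Direct expansion gives
$$\gamma_1\phi_0-\gamma_0\phi_1=\tfrac\delta4\lambda\,\hat h\,(\hat s_\alpha-\hat s_\beta),$$
$$\gamma_1'\phi_0-\gamma_0'\phi_1=\tfrac\delta2\lambda'\hat s_\alpha\phi_0+\tfrac\delta4\lambda\,(\hat s_\alpha'\hat h-\hat h'\hat s_\beta).$$
We have $|\lambda(t)|\le C|t/T|^{m+1}$, and $\hat h$ is a Schwartz function. So the two terms with the factor $\lambda$ have $L^2$ norm $O(T^{-m-1})$. The squared norm of the term with $\lambda'$ is at most
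$$CT^{-2}\int|t|^{-2\kappa}|\hat K'(t/T)|^2dt=C'T^{-2\kappa-1}.$$
The integral converges at zero because $|\hat K'(s)|\le C|s|^m$. Writing $\Delta w_i$ for the differences between the two pairs, we conclude that
$$\|\Delta w_1\|_2^2+\|\Delta w_2\|_2^2\le C/n.\tag{13}$$
On the other hand, for large $n$,
$$\|g_1-g_0\|_2^2=\frac{\delta^2}{8\pi}\int|\hat s_\alpha(t)|^2|\hat K(t/T)|^2dt\ge cT^{1-2\alpha}.\tag{14}$$

### The laws of the observations are close

*Measurement model.* Given $(X^*,U)$, let $X\in\{-2,2\}$ have mean $X^*$. The density of $(Z,X)$ at $(z,\pm2)$ is
$$\tfrac12w_1(z)\pm\tfrac14w_2(z)\ge\tfrac14w_1(z).$$
Both $\Delta w_i$ are supported in $[-1,\frac54]$. On that interval $w_1\ge\frac18h*h\ge c$. By (13), the $\chi^2$ divergence between the two laws is at most $C/n$.

*Regression model.* Let $Z$ be uniform on $[-2,2]$, and fix $L\ge6$ with $L\ge3\|g_0\|_\infty$. Given $(Z,U)$, let $X,Y\in\{-L,L\}$ be independent with means $X^*$ and $g(X^*)$. For $\epsilon,\epsilon'\in\{\pm1\}$,
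$$P(X=\epsilon L,\,Y=\epsilon'L\mid Z=z)=\frac14\Big(1+\epsilon\frac{z-EU}L+\epsilon'\frac{w_1(z)}L+\epsilon\epsilon'\frac{w_2(z)}{L^2}\Big).$$
This is at least $1/16$, because $|X^*|\le L/2$ and $|g|\le L/2$. The mean $EU$ is the same for both pairs. So (13) again bounds the $\chi^2$ divergence by $C/n$.

In both constructions $a$ and $b$ are bounded, and $Z$ has a bounded density supported in $[-2,2]$. So (5) holds for large $M$.

The Kullback–Leibler divergence between the two $n$-sample laws is at most $C$. Le Cam's two-point bound [T, Chapter 2] shows that every estimator has risk at least $\frac18e^{-C}\|g_1-g_0\|_2^2$ under one of them. By (14),
$$\mathcal R_n\ge c\,n^{-(2\alpha-1)/(2\alpha+2\beta+1)}.\qquad∎$$
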